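\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathbb B}
\newcommand{\Sp}{\mathbb S}
\newcommand{\HD}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\DD}{\mathcal D}
\newcommand{\nb}{\overline\nabla}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\gr}{gr}

\title{The kernels whose non-local distance functions detect rectifiability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 28A75. Secondary: 42B25, 44A12}
\keywords{Regularized distance, uniform rectifiability, Radon transform, martingales}

\begin{document}

\begin{abstract}
We give necessary and sufficient conditions on a kernel for its regularized distance function to characterize rectifiability, and for it to characterize uniform rectifiability, in every dimension and co-dimension. We first classify the distance-exact kernels. In co-dimension at least two they are constant, which corrects an existence theorem of Engelstein, Jeznach and Mayboroda. The condition for uniform rectifiability is a bound along gradient martingales. It is a Sobolev condition for radial kernels, but in general it cannot be tested on planes alone.
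\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The theorem of F. and M. Riesz on harmonic measure began a long line of results that read the regularity of a set from the analysis it supports. Since the work of David and Semmes \cite{DS1,DS2}, the standard scale-invariant notion of regularity has been uniform rectifiability. In co-dimension one it is equivalent to a square function estimate for the Newtonian potential \cite{DS2} and to the boundedness of the Riesz transform \cite{NTV}. Each such theorem invites the question of which other kernels would do. Complete answers are rare, although square functions are known to be bounded for large classes of kernels \cite{HMMM}.

This paper answers the question for the regularized distances of David, Feneuil and Mayboroda \cite{DFM}. David, Engelstein and Mayboroda \cite{DEM} showed that these functions characterize rectifiability and uniform rectifiability in all co-dimensions. Engelstein, Jeznach and Mayboroda \cite{EJM} then inserted a general kernel into the definition and developed a perturbation theory, which is the closest work to ours. Small-constant and non-Ahlfors regular aspects of the wider subject are studied in \cite{Je,JW}.

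We begin with the definitions. Fix integers $1\le d<n$ and a number $\alpha>0$, and put $m=n-d$. All measures $\mu$ are $d$-Ahlfors regular: $\mu(B(x,r))\simeq r^d$ for $r>0$ and $x$ in the support $E$. With $\delta_E=\dist(\cdot,E)$, set
\begin{gather*}
R_{K,\mu}(X)=\int\frac{K(X-y)}{|X-y|^{d+\alpha}}\,d\mu(y),\qquad D_{K,\mu}=R_{K,\mu}^{-1/\alpha},\\
F_{K,\mu}=\delta_E\,\big|\nabla|\nabla D_{K,\mu}|^2\big|.
\end{gather*}
A $d$-plane $V$ in place of $\mu$ stands for $\HD^d|_V$. We call $K\in C^k(\R^n\setminus\{0\})$ \emph{$C^k$-standard} if $\inf K>0$ and $|x|^i\nabla^iK$ is bounded for each $i\le k$. The distance-standard kernels of \cite{EJM} are the $C^2$-standard ones. The \emph{usual square function estimate} (USFE) is
\[
\sup_{x\in E,\ r>0}\ r^{-d}\int_{B(x,r)\setminus E}F_{K,\mu}^2\,\delta_E^{-m}\,dX<\infty .
\]
Non-tangential limits at $x\in E$ are taken in the cones $\{X:\delta_E(X)\ge\eta|X-x|\}$, for every $\eta\in(0,1)$. The problem posed in \cite{EJM} is to find the kernels that have the following properties.
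\begin{itemize}
\item[(R)] A measure $\mu$ is rectifiable if and only if $|\nabla D_{K,\mu}|$ has non-tangential limits $\mu$-almost everywhere.
\item[(U)] A measure $\mu$ is uniformly rectifiable if and only if $D_{K,\mu}$ satisfies the USFE.
\end{itemize}
The ``if'' half of (R) holds for every $C^2$-standard kernel, and that of (U) for every $C^3$-standard kernel \cite[Theorems 3.4 and 3.20]{EJM}. Only the other halves are at issue. (Our references to \cite{EJM} are to its arXiv version.)

The first step is to understand planes. For $V$ in the Grassmannian $G=G(n,d)$, let
\[
\Phi_V(z)=\Phi^K_V(z)=|z|^\alpha R_{K,V}(z),\qquad z\in V^\perp\setminus\{0\}.
\]

\begin{defn}
A bounded continuous function $K$ on $\R^n\setminus\{0\}$ is \emph{distance-exact} if every $\Phi_V$ is constant, and \emph{distance-orthogonal} if every $\Phi_V$ vanishes.
\end{defn}

For positive $K$, exactness means that $D_{K,V}=c_V\delta_V$ for all $V$. ``Homogeneous'' will always mean homogeneous of degree zero. If $d=n-1$ and $\alpha$ is an integer, let $\NN$ be the space of continuous homogeneous functions whose expansion in spherical harmonics involves only the degrees $\alpha+1,\alpha+3,\alpha+5,\dots$. In all other cases let $\NN=\{0\}$.

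\begin{thm}[Main Theorem]\label{t:main}
Let $K$ be bounded and continuous on $\R^n\setminus\{0\}$.
\begin{enumerate}
\item[(a)] If $d\le n-2$, then $K$ is distance-exact if and only if it is constant.
\item[(b)] If $d=n-1$, then $K$ is distance-exact if and only if it is the sum of an even homogeneous function and an element of $\NN$.
\item[(c)] $K$ is distance-orthogonal if and only if $K\in\NN$. Hence all the $\Phi_V$ equal one constant if and only if $K\in\R+\NN$.
\end{enumerate}
\end{thm}

The main theorem of \cite{EJM} (Theorem 1.5 there) makes two assertions. One is that radial distance-exact kernels are constant; Theorem \ref{t:main} replaces this by a classification with no symmetry assumption. The other is that, for all $d$, $n$ and $\alpha$, some non-constant smooth kernel satisfies $D_{K,V}=c\,\delta_V$ for every $V$. \emph{This assertion is false in general.} It holds exactly when $d=n-1$ and $\alpha$ is an integer. If $c$ may depend on $V$, it holds exactly when $d=n-1$.

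The gap is in the proof of \cite[Theorem 2.8]{EJM}. A point in the weak-star closure of a subspace is assumed there to be the limit of a sequence from the subspace, and the uniform boundedness principle is applied to that sequence. The two ``if'' statements quoted above are proved by blow-up arguments that do not use this theorem.

Theorem \ref{t:main} leads to an explicit description of (R). A \emph{blow-up} of $K$ is a locally uniform limit of $K(\lambda_i\,\cdot)$ with $\lambda_i\downarrow0$.

\begin{thm}\label{t:R}
Let $K$ be $C^2$-standard. If $d\le n-2$, then {\rm(R)} holds if and only if $\lim_{x\to0}K(x)$ exists. If $d=n-1$, then {\rm(R)} holds if and only if there is an even homogeneous $K_0$ such that every blow-up of $K$ lies in $K_0+\NN$.
\end{thm}

For (U) we need a quantitative measure of the failure of exactness. Let $\mathcal A_j=\{2^j\le|x|<2^{j+1}\}$ and
\[
\omega_j(V)^2=\int_{V^\perp\cap\mathcal A_j}\Big(|\nabla\Phi_V|^2+|\nabla(z\cdot\nabla\Phi_V)|^2\Big)|z|^{2-m}\,d\HD^m(z).
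\]
Each $\omega_j(V)$ is a seminorm in $K$. For an $m\times d$ matrix $A$, let $\gr A=\{(y,Ay):y\in\R^d\}\in G$.

\begin{defn}
For a Lipschitz map $f:\R^d\to\R^m$, let $M_j(y)$ be the mean of $\nabla f$ over the dyadic cube of side $2^j$ containing $y$. Put
\[
[K]_L^2=\sup\ \fint_Q\ \sum_{2^j\le\ell(Q)}\omega_j\big(O\gr M_j(y)\big)^2\,dy,
\]
the supremum being over $O\in SO(n)$, dyadic cubes $Q\subset\R^d$ and $L$-Lipschitz maps $f$.
\end{defn}

\begin{thm}\label{t:U}
For a $C^3$-standard kernel $K$ the following are equivalent:
\begin{enumerate}
\item[(i)] $K$ has property {\rm(U)};
\item[(ii)] the USFE holds for $\HD^d$ on every $d$-dimensional Lipschitz graph;
\item[(iii)] $[K]_1<\infty$.
\end{enumerate}
In this case $[K]_L<\infty$ for every $L$.
\end{thm}

The theorem yields criteria in terms of $K$ itself. Writing $r=|x|$, let $\sigma_j$ be the supremum over $\mathcal A_j$ of $r|\nabla K|+r^2|\nabla^2K|$ if $d\le n-2$, and of $r|\partial_rK|+r^2|\partial_r^2K|$ if $d=n-1$.

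\begin{thm}\label{t:explicit}
Let $K$ be $C^3$-standard.
\begin{enumerate}
\item[(a)] If $K(x)=\kappa(\log|x|)$ is radial, then {\rm(U)} holds if and only if $\kappa'$ belongs to the Sobolev space $H^{1-d/2}(\R)$.
\item[(b)] If $\sum_j\sigma_j^2<\infty$, then {\rm(U)} holds. In particular, it holds for all homogeneous $K$ when $d=n-1$.
\item[(c)] If $d\le n-2$, $K$ is $C^\infty$-standard and {\rm(U)} holds, then $\sum_j\sigma_j^p<\infty$ for every $p>2$.
\end{enumerate}
\end{thm}

The sufficient condition of \cite[Theorem 1.7]{EJM} asks that $\kappa$ differ from a constant by an $H^2$ function on each half-line, and its sharpness was left open. By (a) it is not sharp. For example, $\kappa(s)=2+\sin\big((1+s^2)^{1/6}\big)$ has (U) but no limit at either end. So (U) does not imply (R), and the limits asserted in \cite[Theorem 3.16]{EJM} need not exist.

For curves and hypersurfaces, the graphs can be eliminated from Theorem \ref{t:U}. Let $\B$ be the closed unit ball of $m\times d$ matrices in the operator norm.

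\begin{thm}\label{t:concave}
Let $K$ be $C^3$-standard. Then {\rm(U)} holds if there is a constant $C$ such that, for each $O\in SO(n)$, there are concave functions $u_j:\B\to[0,C]$, $j\in\Z$, with
\[
u_{j+1}(A)\ge u_j(A)+\omega_j(O\gr A)^2\qquad(A\in\B,\ j\in\Z).
\]
If $d\in\{1,n-1\}$ and $K$ is $C^4$-standard, this condition is also necessary.
\end{thm}

For $2\le d\le n-2$ we have no reformulation of (iii) of this kind. One might hope for something simpler in all dimensions, since the definition of $[K]_1$ gives
\begin{equation}\label{e:sandwich}
\sup_V\sum_j\omega_j(V)^2\le[K]_1^2\le\sum_j\sup_V\omega_j(V)^2 .
\end{equation}
Finiteness of the left side implies the USFE outside all planes, with a uniform constant. Finiteness of the right side follows from the sufficient condition of \cite[Definition 3.6]{EJM}, and \cite[Remark 3.14]{EJM} asks whether such uniformity in $V$ is necessary. Neither side of \eqref{e:sandwich} characterizes (U).

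\begin{thm}\label{t:example}
For all $d,n,\alpha$ there are two $C^\infty$-standard kernels for which the left side of \eqref{e:sandwich} is finite and the right side is infinite, and such that exactly one of them has property {\rm(U)}.
\end{thm}

The two kernels are built from the same bumps and differ only in the order in which the bumps occur across scales.

The paper is organized as follows. In Section \ref{s:exact} we prove Theorem \ref{t:main}, starting from the null space of the Radon transform \cite{ER}. Section \ref{s:general} contains the proofs of Theorems \ref{t:R}, \ref{t:U} and \ref{t:explicit}. We linearize the USFE outside planes, pass to uniformly rectifiable measures by the method of \cite{DEM}, and reduce to graphs using big pieces. Theorems \ref{t:concave} and \ref{t:example} are proved in the appendices.

\section{Classification of distance-exact kernels}\label{s:exact}

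A change of variables gives
\begin{equation}\label{e:Phi}
\Phi_V^K(z)=\int_VK(z+|z|y)\,(1+|y|^2)^{-\frac{d+\alpha}2}\,d\HD^d(y).
\end{equation}
Thus $\Phi_V^{K(\lambda\cdot)}(z)=\Phi^K_V(\lambda z)$, and $\Phi_V^{K\circ O}(z)=\Phi^K_{OV}(Oz)$ for orthogonal $O$.

One explicit case will be used repeatedly. Let $Y_\ell(\theta)=(\theta_1+i\theta_2)^\ell$, a spherical harmonic of degree $\ell$, and let $K(e^s\theta)=\kappa(s)Y_\ell(\theta)$ with $\kappa$ bounded. If $\ell=0$, or if $V$ is orthogonal to $e_1$ and $e_2$, then
\begin{equation}\label{e:T}
\begin{gathered}
\Phi^K_V(e^s\theta)=Y_\ell(\theta)\,T_\ell\kappa(s),\\
T_\ell\kappa(s)=\int_{\R^d}\frac{\kappa\big(s+\frac12\log(1+|y|^2)\big)}{(1+|y|^2)^{(d+\alpha+\ell)/2}}\,dy .
\end{gathered}
\end{equation}

\subsection{Reduction to homogeneous kernels}

We use the following theorem of Estrada and Rubin \cite[Theorem 3.7]{ER}, which extends $L^2$ results of Quinto \cite{Qu}. Let $n\ge2$ and suppose that $\int_{|x|>a}|g(x)|\,|x|^{-1}dx<\infty$ for all $a>0$. Then $g$ has integral zero over almost every hyperplane if and only if, for each $\ell\ge0$, every spherical harmonic coefficient of degree $\ell$ of $g(r\,\cdot)$ agrees for almost every $r$ with a linear combination of the powers $r^{2i-\ell-n}$, $1\le i\le\ell/2$. For $\ell=0,1$ this means that the coefficient vanishes.

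\begin{lemma}\label{l:null}
If $d=n-1$, a bounded continuous $K$ is distance-orthogonal if and only if $K\in\NN$.
\end{lemma}

\begin{proof}
The function $g=K|x|^{1-n-\alpha}$ satisfies the integrability hypothesis. Its integrals over hyperplanes missing the origin are the values of the functions $R_{K,V}$, and they depend continuously on the hyperplane. So $K$ is distance-orthogonal exactly when its coefficients of degree $\ell$ are combinations of $r^{\alpha+2i-\ell-1}$, $1\le i\le\ell/2$. Such a combination is bounded on $(0,\infty)$ only if no exponent other than $0$ occurs. That exponent is available precisely when $\alpha$ is an integer and $\ell\in\{\alpha+1,\alpha+3,\dots\}$.
\end{proof}

\begin{lemma}\label{l:hom}
In any co-dimension, a distance-exact kernel is homogeneous.
\end{lemma}

\begin{proof}
For $\lambda>0$, the function $N=K(\lambda\,\cdot)-K$ is distance-orthogonal. So is its restriction to any $(d+1)$-dimensional subspace, where $d$-planes are hyperplanes. By Lemma \ref{l:null}, $N$ is homogeneous on each such subspace, hence on $\R^n$. Telescoping gives $K(\lambda^kx)-K(x)=kN(x)$ for all $k\ge1$. As $K$ is bounded, $N=0$.
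\end{proof}

\subsection{Homogeneous distance-exact kernels}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Lemma \ref{l:hom} we may regard $K$ as a function on $\Sp^{n-1}$.

(a) Constants are distance-exact. The complex-valued homogeneous distance-exact kernels form a closed, $SO(n)$-invariant subspace $\mathcal X$ of $C(\Sp^{n-1})$. Since $n\ge3$, the spaces $\mathcal Y_\ell$ of spherical harmonics of degree $\ell$ are irreducible and pairwise inequivalent. Suppose that $K\in\mathcal X$ has a non-zero component in $\mathcal Y_\ell$ for some $\ell\ge1$. This component is an integral of rotations of $K$ against a character, so it lies in $\mathcal X$. By irreducibility $\mathcal Y_\ell\subset\mathcal X$, and in particular $Y_\ell\in\mathcal X$.

Because $d\le n-2$, some $V\in G$ is orthogonal to $e_1$ and $e_2$. By \eqref{e:T}, $\Phi_V^{Y_\ell}$ is a positive multiple of $Y_\ell$ on $V^\perp\cap\Sp^{n-1}$, so it is not constant. This contradiction shows that $K$ is constant.

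(b) Now $V^\perp$ is a line, and a homogeneous $K$ is distance-exact if and only if $\Phi_V^K(z)=\Phi_V^K(-z)$ for all $V$ and $z$. Since $\Phi^K_V(-z)=\Phi_V^{K(-\,\cdot)}(z)$, this says that the odd part of $K$ is distance-orthogonal. Lemma \ref{l:null} gives the decomposition. Conversely, both summands are distance-exact.

(c) For $d=n-1$ the first statement is Lemma \ref{l:null}. For $d\le n-2$ a distance-orthogonal kernel is constant by (a), hence zero. The second statement follows by subtracting a constant.
\end{proof}

\section{A sharp theory for general kernels}\label{s:general}

\subsection{Non-tangential limits}

We start with a special case of \cite[Theorem 3.1]{DEM}.

\begin{lemma}\label{l:eik}
Let $U$ be a component of $\R^m\setminus\{0\}$. If $D\in C^1(U)$, $D(z)\simeq|z|$ and $|\nabla D|\equiv a$, then $D(z)=a|z|$ on $U$.
\end{lemma}

\begin{proof}
Integration along rays gives $D(z)\le a|z|$, so $a>0$. An integral curve of $-\nabla D/a$ from $z$ has unit speed, and $D$ decreases along it at rate $a$. It therefore reaches the origin at time $D(z)/a$, whence $|z|\le D(z)/a$.
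\end{proof}

\begin{proof}[Proof of Theorem \ref{t:R}]
By Theorem \ref{t:main}, the stated conditions say that all blow-ups $K_\infty$ are distance-exact with the same constants:
\begin{equation}\label{e:blow}
D_{K_\infty,V}=c_V\delta_V\quad\text{for all }V,\text{ with }c_V\text{ independent of }K_\infty .
\end{equation}
Every sequence $K(\lambda_i\,\cdot)$ has a subsequence that converges in $C^1_{loc}$. If also $\mu_i\rightharpoonup\mu_\infty$ with uniform Ahlfors regularity, then $D_{K(\lambda_i\cdot),\mu_i}\to D_{K_\infty,\mu_\infty}$ in $C^1_{loc}$ off the limiting support \cite[Lemma 3.1]{EJM}. We now argue as in \cite[Theorems 3.2 and 3.3]{EJM}.

If (R) holds, apply it to $\HD^d|_V$. Then $|\nabla D_{K,V}(z)|$ has a limit $c_V$ as $z\to0$ in $V^\perp$. Hence $|\nabla D_{K_\infty,V}|\equiv c_V$ for every blow-up, and Lemma \ref{l:eik} gives \eqref{e:blow}.

Conversely, assume \eqref{e:blow} and let $\mu$ be rectifiable. At almost every $x$, the measures $r^{-d}\mu(x+r\,\cdot)$ converge as $r\downarrow0$ to some $\vartheta\HD^d|_V$ with $\vartheta>0$ \cite[Chapter 16]{Ma}. Let $X_i\to x$ in a cone, and rescale by $\lambda_i=|X_i-x|$. Along a subsequence, $K(\lambda_i\,\cdot)$ converges and $(X_i-x)/\lambda_i$ tends to a point outside $V$. Thus $|\nabla D_{K,\mu}(X_i)|\to\vartheta^{-1/\alpha}c_V$ along that subsequence. The limit does not depend on the choices made, so the non-tangential limit exists.
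\end{proof}

\subsection{Linearizing the USFE outside planes}

From now on $K$ is $C^3$-standard. We give $G$ the metric $\angle(V,V')=\|\pi_V-\pi_{V'}\|$, where $\pi_V$ is the orthogonal projection onto $V$. Let
\[
\rho_j(V)^2=\int_{V^\perp\cap\mathcal A_j}F_{K,V}^2\,|z|^{-m}\,d\HD^m(z).
\]

\begin{lemma}\label{l:lin}
The functions $\omega_j$ and $\rho_j$ are bounded and Lipschitz on $G$, uniformly in $j$. Moreover,
\[
\rho_j(V)\lesssim\omega_j(V),\qquad \omega_j(V)^2\lesssim\sum_{i\in\Z}2^{-|i-j|/2}\rho_i(V)^2 .
\]
\end{lemma}

\begin{proof}
Write $z=e^s\theta$, and let $\nb$ be the gradient on the cylinder $\R\times(V^\perp\cap\Sp^{n-1})$. Let $Z_j$ be the slab corresponding to $\mathcal A_j$. Then $|z|^{-m}dz=ds\,d\theta$ and
\[
\omega_j(V)^2=\int_{Z_j}|\nb\Phi_V|^2+|\nb\partial_s\Phi_V|^2 .
\]
By \eqref{e:Phi}, $\Phi_V\simeq1$, and its derivatives up to order three on the cylinder are bounded. Put $u=\Phi_V^{-1/\alpha}$ and $v=u+\partial_su$. Then $D_{K,V}=e^su$, and
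\[
F_{K,V}=|\nb w|,\qquad w=|\nabla D_{K,V}|^2=v^2+|\nabla_\theta u|^2 .
\]
This proves boundedness. Any $V'$ equals $OV$ for a rotation with $\|O-I\|\lesssim\angle(V,V')$. Replacing $K$ by $K\circ O$ changes $\Phi_V$ and its first two derivatives by $O(\|O-I\|)$, which gives the Lipschitz bounds. We also have
\begin{equation}\label{e:w}
\begin{gathered}
|\nb u|+|\nb v|\simeq|\nb\Phi_V|+|\nb\partial_s\Phi_V|,\\
|\nb w-2v\nb v|\le2|\nb^2u|\,|\nb u|,
\end{gathered}
\end{equation}
and hence $\rho_j\lesssim\omega_j$.

For the last inequality, fix a small $\varepsilon>0$. We claim that there are $N$ and $\eta>0$, independent of $j$ and $V$, such that
\begin{equation}\label{e:small}
\sum_{|i-j|\le N}\rho_i(V)^2\le\eta\quad\Longrightarrow\quad|\nb u|+|\nb^2u|\le\varepsilon\ \text{ on }Z_j .
\end{equation}
If not, translate in $s$, identify the spaces $V^\perp$ with $\R^m$, and pass to a $C^2_{loc}$ limit of counterexamples. The limit $u_\infty\simeq1$ is not locally constant, but its function $w$ is. This contradicts Lemma \ref{l:eik}.

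Let $p_j$ and $q_j$ be the $L^2(Z_j)$ norms of $\nb u$ and $\nb v$. If the hypothesis in \eqref{e:small} holds, then $v\simeq1$ on $Z_j$, and \eqref{e:w} gives $q_j\lesssim\rho_j+\varepsilon p_j$. If it fails, we use $q_j\lesssim1$. In either case
\[
q_j^2\le C\varepsilon^2p_j^2+C_\varepsilon\sum_{|i-j|\le N}\rho_i^2 .
\]
Since $u$ is bounded, $u(s,\theta)=\int_0^\infty e^{-t}v(s-t,\theta)\,dt$, and so $p_j^2\le C\sum_{i\le j}2^{i-j}q_i^2$. Multiply both inequalities by $2^{-|j-j_0|/2}$ and sum in $j$; all the sums are finite. For small $\varepsilon$ the term containing $\varepsilon^2$ is absorbed, and we obtain
\[
\sum_j2^{-|j-j_0|/2}(p_j^2+q_j^2)\lesssim\sum_j2^{-|j-j_0|/2}\rho_j^2 .
\]
By \eqref{e:w}, the left side controls $\omega_{j_0}(V)^2$.
\end{proof}

\subsection{The USFE for a uniformly rectifiable measure}

A uniformly bounded family $(h_j)_{j\in\Z}$ of Borel functions on $E$ is \emph{Carleson} if
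\[
\int_{E\cap B(x,2^J)}\sum_{j\le J}h_j^2\,d\HD^d\le C2^{Jd}\qquad(x\in E,\ J\in\Z).
\]
In that case $(\sum_i2^{-\gamma|i-j|}h_i^2)^{1/2}$ is Carleson for any $\gamma>0$; the terms with $i>J$ are handled by boundedness.

A field of planes $V_j:E\to G$, $j\in\Z$, is \emph{adapted} if there are affine planes $P_j(x)$ parallel to $V_j(x)$ for which the family
\[
b_j(x)=2^{-j(d+1)}\int_{E\cap B(x,2^j)}\dist(y,P_j(x))\,d\HD^d(y)
\]
is Carleson. Fields are compared by the following standard estimate; cf.\ \cite{DS1}.

\begin{lemma}\label{l:angle}
If $S\subset E\cap B(x,r)$ and $\HD^d(S)\ge cr^d$, then any two affine $d$-planes satisfy
\[
\angle(P,P')\lesssim_c\beta:=r^{-d-1}\int_S\big(\dist(y,P)+\dist(y,P')\big)\,d\HD^d(y).
\]
\end{lemma}

\begin{proof}
Half of $S$ lies within $C\beta r$ of both planes. The $\varepsilon r$-neighborhood of a $(d-1)$-plane meets $E\cap B(x,r)$ in measure at most $C\varepsilon r^d$. So this half contains points $y_0,\dots,y_d$, each at distance $\gtrsim r$ from the affine span of its predecessors. The vectors $y_i-y_0$ are quantitatively independent and lie within $C\beta r$ of the direction spaces of both planes.
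\end{proof}

If $V_j$ and $V_j'$ are adapted, it follows that $\angle(V_j,V_j')$ and $\angle(V_j,V_{j+1})$ are Carleson. By Lemma \ref{l:lin}, whether $\omega_j(V_j)$ is Carleson does not depend on the adapted field. That lemma also gives
\[
\rho_j(V_j)^2\lesssim\omega_j(V_j)^2\lesssim\sum_i2^{-|i-j|/4}\big(\rho_i(V_i)^2+\angle(V_i,V_{i+1})^2\big).
\]
Thus $\omega_j(V_j)$ is Carleson if and only if $\rho_j(V_j)$ is.

Let $\Delta_j$ denote the David--Semmes dyadic cubes of $E$ of size $\simeq2^j$, normalized to have diameter at most $2^{j-1}$.

\begin{prop}\label{p:UR}
Let $\mu$ be uniformly rectifiable. Then $E$ has an adapted field with $V_j$ constant on each cube of $\Delta_j$. Moreover, $D_{K,\mu}$ satisfies the USFE if and only if $\omega_j(V_j)$ is Carleson. The constants are controlled by one another, by $K$, and by the regularity and uniform rectifiability constants of $\mu$.
\end{prop}

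\begin{proof}
We compare $\mu$ with flat measures as in \cite[Section 2]{DEM}. Let $\DD_{x,r}(\mu,\nu)$ be the supremum of $r^{-d-1}|\int g\,d(\mu-\nu)|$ over $1$-Lipschitz functions $g$ supported in $B(x,r)$. Let $a_j(x)$ be the infimum of $\DD_{x,2^{j+10}}(\mu,\nu)$ over flat measures $\nu=c\HD^d|_P$. By Tolsa's theorem \cite[Theorem 1.2]{To}, $(a_j)$ is Carleson. Hence so is $\tilde a_j=\sum_{l\ge j}2^{-\alpha(l-j)}a_l$.

For each cube of $\Delta_j$, fix a point $x_0$ in it and take an optimal flat measure for $B(x_0,2^{j+9})$. If its distance to $\mu$ is not small, take instead $\HD^d$ on any plane through $x_0$. This defines flat measures $\nu_j(x)$, with densities $\simeq1$ and planes $P_j(x)$ meeting $B(x,2^j)$, such that $\DD_{x,2^{j+8}}(\mu,\nu_j)\lesssim a_j$. Testing against a cut-off of $\dist(\cdot,P_j)$ gives $b_j\lesssim a_j$. So the directions $V_j$ of these planes form an adapted field.

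The quantity $\DD_{x,2^{i+8}}(\nu_i,\nu_{i+1})$ controls the difference of the two densities, the angle between the planes, and $2^{-i}$ times their separation near $x$. These in turn control $\DD_{x,r}(\nu_i,\nu_{i+1})$ for all $r\ge2^{i+8}$. By the triangle inequality,
\begin{equation}\label{e:tel}
\DD_{x,2^{l+8}}(\mu,\nu_j)\lesssim a_j+\dots+a_l\qquad(l\ge j).
\end{equation}

Now define
\begin{gather*}
W_j(x)=\{X\in B(x,2^{j+3}):2^{j-1}\le\delta_E(X)\le2^{j+2}\},\\
h_j(x)^2=2^{-jn}\int_{W_j(x)}F_{K,\mu}^2\,dX .
\end{gather*}
By Fubini's theorem and Ahlfors regularity, the USFE holds if and only if $(h_j)$ is Carleson. We claim that
\begin{equation}\label{e:comp}
\rho_j(V_j)\lesssim h_j+\tilde a_j,\qquad h_j\lesssim\sum_{|i-j|\le2}\rho_i(V_j)+\tilde a_j .
\end{equation}
Since $\angle(V_j,V_{j+1})$ is Carleson and the $\rho_i$ are Lipschitz, this will finish the proof.

All terms in \eqref{e:comp} are bounded, so we may assume that $\tilde a_j(x)$ is small. Then, inside $B(x,2^{j+5})$, each of $E$ and $P_j$ lies within $2^{j-5}$ of the other. Let $X\in W_j(x)$, $k=K|\cdot|^{-d-\alpha}$ and $0\le i\le2$. We can cut off $y\mapsto\nabla^ik(X-y)$ near $X$ without changing its integral against $\mu$ or $\nu_j$. A dyadic partition of unity then splits it into pieces indexed by $l\ge j$, supported in $B(x,2^{l+8})$ and with Lipschitz constants $\lesssim2^{-l(d+\alpha+i+1)}$. By \eqref{e:tel},
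\[
|\nabla^iR_{K,\mu}(X)-\nabla^iR_{K,\nu_j}(X)|\lesssim2^{-j(\alpha+i)}\,\tilde a_j(x).
\]
Both $R_{K,\mu}$ and $R_{K,\nu_j}$ are $\simeq2^{-j\alpha}$ at $X$, with $i$-th derivatives $\lesssim2^{-j(\alpha+i)}$. Therefore $F_{K,\mu}\lesssim F_{K,\nu_j}+\tilde a_j$ and $F_{K,\nu_j}\lesssim F_{K,\mu}+\tilde a_j$ on $W_j(x)$.

Choose $p\in P_j$ within $2^{j-5}$ of $x$, and write $X=p+y+z$ with $y\in V_j$ and $z\in V_j^\perp$. Then $F_{K,\nu_j}(X)\simeq F_{K,V_j}(z)$. The set $W_j(x)$ contains $\{|y|\le2^j,\ z\in\mathcal A_j\}$ and is contained in $\{|y|\le2^{j+4},\ 2^{j-2}\le|z|<2^{j+3}\}$. Integration gives \eqref{e:comp}.
\end{proof}

\subsection{Reduction to Lipschitz graphs}

\begin{lemma}\label{l:graph}
Let $f$ be $L$-Lipschitz and $O\in SO(n)$. On the graph $\{O(y,f(y)):y\in\R^d\}$ the field $O\gr M_j(y)$ is adapted, with constants depending only on $n$ and $L$.
\end{lemma}

\begin{proof}
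Let $\varphi$ be a smooth compactly supported function of integral one, and $\varphi_j=2^{-jd}\varphi(2^{-j}\,\cdot)$. If $\nabla f\in L^2$, Plancherel's theorem gives the Dorronsoro-type bound
\[
\sum_j\int_{\R^d}\int_{|h|\le1}\Big|\frac{f(y+2^jh)-f(y)}{2^j}-(\varphi_j*\nabla f)(y)h\Big|^2dh\,dy\lesssim\|\nabla f\|_2^2,
\]
because the multiplier involved is $O\big(|\xi|\min\{2^j|\xi|,(2^j|\xi|)^{-1}\}\big)$. We also have $\sum_j\|\varphi_j*\nabla f-M_j\|_2^2\lesssim\|\nabla f\|_2^2$ \cite[Section 3]{JSW}. So the displayed bound holds with $M_j$ in place of $\varphi_j*\nabla f$. Apply it to a cut-off of $f-f(y_0)$ at scale $C2^J$ around $y_0$, and take $P_j(x)$ to pass through $x$.
\end{proof}

Call a uniformly rectifiable set \emph{good} if $\omega_j(V_j)$ is Carleson for the field of Proposition \ref{p:UR}. A set $E$ has \emph{big pieces} of a family $\mathcal E$ if, for all $x\in E$ and $r>0$, some $E'\in\mathcal E$ satisfies $\HD^d(E\cap E'\cap B(x,r))\gtrsim r^d$. The next proof follows the stability arguments of \cite[Chapter IV.1]{DS2}.

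\begin{lemma}\label{l:BP}
Let $\mathcal E$ be a family of good sets with uniform constants. A uniformly rectifiable set $E$ that has big pieces of $\mathcal E$ is good, with controlled constants.
\end{lemma}

\begin{proof}
Given $Q\in\Delta_J$, choose $E'\in\mathcal E$ such that $S=Q\cap E'$ has measure $\gtrsim2^{Jd}$. Consider the points $x\in S$ with $\HD^d(S\cap B(x,2^j))<c2^{jd}$ for some $j\le J$. By Vitali's covering lemma and Ahlfors regularity, they have measure at most $Cc2^{Jd}$. For small $c$ the remaining set $S'$ is therefore at least half of $S$.

Let $V_j'$ and $b_j'$ refer to $E'$. On $S'$, Lemmas \ref{l:angle} and \ref{l:lin} give
\[
\omega_j(V_j)\lesssim\omega_j(V_j')+b_j+b_j'\qquad(j\le J).
\]
By Chebyshev's inequality, $\sum_{j\le J}\omega_j(V_j)^2\le C$ on half of $S'$, which is a fixed proportion of $Q$. This holds for every $Q$, and $\omega_j(V_j)$ is constant on the cubes of $\Delta_j$. The John--Nirenberg--Str\"omberg lemma \cite[Lemma IV.1.12]{DS2} says that such a family is Carleson.
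\end{proof}

\begin{proof}[Proof of Theorem \ref{t:U}]
Lipschitz graphs are uniformly rectifiable, so (i) implies (ii).

Assume (ii), and suppose that $[K]_L=\infty$ for some $L$. Choose $O_k$, $f_k$, $Q_k$ along which the defining averages tend to infinity, with $O_k\to O$. Let $\Gamma_k$ be the corresponding rotated graph, and $V_j^k$ its field from Lemma \ref{l:graph}. Take a ball $B_k$, centered on $\Gamma_k$ and of radius $\simeq\ell(Q_k)$, that contains the $\ell(Q_k)$-neighborhood of the part of $\Gamma_k$ above $Q_k$.

For large $k$, $\Gamma_k$ is an $(L+1)$-Lipschitz graph over $O\R^d$. Translate the $\Gamma_k$ so that the balls $2B_k$ are disjoint and centered on $O\R^d$. Cutting off the graphing functions and adding them yields one Lipschitz graph $\Gamma$ that agrees with $\Gamma_k$ in $B_k$. By (ii) and Proposition \ref{p:UR}, $\Gamma$ is good. Let $V_j$ be its field. Above $Q_k$, and for $2^j\le\ell(Q_k)$, Lemmas \ref{l:angle} and \ref{l:lin} give
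\[
\omega_j(V_j^k)\lesssim\omega_j(V_j)+b_j+b_j^k .
\]
The three families on the right have Carleson constants independent of $k$. So the averages are bounded, a contradiction. This proves (iii) and the last assertion of the theorem.

Finally, assume (iii). By Lemma \ref{l:graph}, all rotated $1$-Lipschitz graphs are good, with uniform constants. Every uniformly rectifiable set has big pieces of a family of Ahlfors regular sets which themselves have big pieces of $1$-Lipschitz graphs, all with uniform constants. In this form the statement follows from the corona decomposition of \cite{DS1} and \cite[Theorem 1.1]{BHHLN}; without control of the Lipschitz constant it is due to Azzam and Schul \cite{AS}. Two applications of Lemma \ref{l:BP} show that every uniformly rectifiable set is good. Proposition \ref{p:UR} gives the USFE, and (U) follows.
\end{proof}

\subsection{Conditions on the kernel itself}

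\begin{proof}[Proof of Theorem \ref{t:explicit}]
The operator $T_\ell$ in \eqref{e:T} is convolution with an integrable function that decays exponentially. Its symbol is
\[
\int_{\R^d}(1+|y|^2)^{-\frac{d+\alpha+\ell-i\tau}2}dy=\pi^{d/2}\,\frac{\Gamma\big(\frac{\alpha+\ell-i\tau}2\big)}{\Gamma\big(\frac{d+\alpha+\ell-i\tau}2\big)} .
\]
This is smooth and has no zeros. By Stirling's formula its modulus is $\simeq(1+\ell+|\tau|)^{-d/2}$.

(a) For radial $K$, $\omega_j$ does not depend on $V$. By \eqref{e:sandwich} and \eqref{e:T},
\[
[K]_1^2=\sum_j\omega_j^2\simeq\|T_0\kappa'\|_{H^1(\R)}^2\simeq\|\kappa'\|_{H^{1-d/2}(\R)}^2 .
\]

(b) Differentiating \eqref{e:Phi} gives $\sup_V\omega_j(V)\lesssim\sum_{i\ge j}2^{-\alpha(i-j)}\sigma_i$. When $m=1$ the only derivative on the cylinder is $\partial_s$, so only radial derivatives of $K$ appear. Now use Young's inequality and \eqref{e:sandwich}.

(c) Let $\|K\|_*$ be the square root of the left side of \eqref{e:sandwich}. It is a rotation-invariant seminorm, finite for our kernel. Let $\kappa(s)$ be the coefficient of $K(e^s\,\cdot)$ along a unit vector of $\mathcal Y_\ell$. By Schur orthogonality, $\kappa(s)Y_\ell(\theta)$ is an integral of rotations of $K$ against a function on $SO(n)$ of size at most $C\dim\mathcal Y_\ell$. Hence $\|\kappa Y_\ell\|_*\lesssim(1+\ell)^C$.

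Take $V$ orthogonal to $e_1,e_2$ and use \eqref{e:T}. For $\ell\ge1$, the $L^2$ norm of $\nabla_\theta Y_\ell$ on $V^\perp\cap\Sp^{n-1}$ is $\gtrsim\ell^{-C}$, so $\|T_\ell\kappa\|_2\lesssim\ell^C$. For $\ell=0$ we get $T_0\kappa'\in L^2$. By the lower bound on the symbols, $XK\in H^{-N}(\R\times\Sp^{n-1})$ for some $N$, whenever $X$ is $\partial_s$ or an infinitesimal rotation.

Consequently the $H^{-N}$ norms $\varepsilon_j$ of these derivatives, smoothly localized near $\mathcal A_j$, are square summable. All higher Sobolev norms of the localized functions are bounded uniformly in $j$. Interpolation and Sobolev embedding give $\sigma_j\le C_\gamma\varepsilon_j^{\gamma}$ for every $\gamma\in(0,1)$.
\end{proof}

\appendix

\section{Proof of Theorem \ref{t:concave}}

The use of concave majorants for martingale estimates goes back to Burkholder \cite{Bu}. Fix $O$ and abbreviate $\omega_j(O\gr A)$ to $\omega_j(A)$. Martingales run in the direction of decreasing $j$. All constants will be independent of $O$.

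Suppose that the $u_j$ exist, and let $\E$ denote the average over $Q$. For $2^j\le\ell(Q)$, Jensen's inequality gives
\[
\E\,\omega_j(M_j)^2\le\E\,u_{j+1}(M_j)-\E\,u_j(M_j)\le\E\,u_{j+1}(M_j)-\E\,u_j(M_{j-1}).
\]
The sum telescopes, so $[K]_1<\infty$.

For the converse, let $\min(d,m)=1$, and let $K$ be $C^4$-standard with property (U). Define $u_j(A)$ as the supremum of $\E\sum_{j_0\le i<j}\omega_i(X_i)^2$ over $j_0<j$ and over $\B$-valued martingales $X_{j-1},\dots,X_{j_0}$ of mean $A$ on finite probability spaces. Mixing two martingales shows that $u_j$ is concave. Taking $X_j\equiv A$ shows that $u_{j+1}\ge u_j+\omega_j^2$. It remains to bound $u_j$. The difficulty is that the gradient of a Lipschitz map needs several scales to imitate one martingale step.

\smallskip\noindent\textbf{Step 1: long blocks of scales.}
Integrate \eqref{e:sandwich} over $G$. Since the $\omega_j$ are uniformly Lipschitz, we get $\sum_j\|\omega_j\|_\infty^{2+\dim G}<\infty$.

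For fixed $V$, the number $\omega_j(O'V)$ is the $L^2(Z_j)$ norm of $(\nb\Phi_V^{K\circ O'},\nb\partial_s\Phi_V^{K\circ O'})$. This $L^2$-valued function of $O'\in SO(n)$ has bounded second derivatives, because $K$ is $C^4$-standard. Landau's inequality along one-parameter subgroups gives $\mathrm{Lip}(\omega_j)\lesssim\|\omega_j\|_\infty^{1/2}$.

Put $\lambda_j=\mathrm{Lip}(\omega_j)+(1+|j|)^{-1/2}$. Then $\sum\lambda_j^p<\infty$ for some $p>2$, while $\sum\lambda_j^2$ diverges in both directions. Partition $\Z$ into intervals $I_k=(t_{k-1},t_k]$ with $1\le\sum_{j\in I_k}\lambda_j^2\le C$. H\"older's inequality gives $|I_k|^{1-p/2}\le\sum_{j\in I_k}\lambda_j^p$, and therefore
\begin{equation}\label{e:long}
\sum_k2^{-c|I_k|}<\infty\qquad\text{for every }c>0 .
\end{equation}

\smallskip\noindent\textbf{Step 2: freezing.}
Extend the martingale to all indices without further increments, and put $g_k=\sum_{j\in I_k}\omega_j^2$. Then
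\[
\E\sum_{j\in I_k}\omega_j(X_j)^2\le2\,\E\,g_k(X_{t_k})+C\,\E|X_{t_k}-X_{t_{k-1}}|^2 .
\]
The last terms have bounded sum, by orthogonality of increments. So it suffices to bound $\E\sum g_k(X_{t_k})$, where $k$ runs over a finite progression $k_0,k_0+2,\dots$. Let $v_{k_0-2}=0$, and let $v_k$ be the least concave majorant of $g_k+v_{k-2}$ on $\B$. By Jensen's inequality, it is enough to bound the $v_k$ independently of $k_0$.

\smallskip\noindent\textbf{Step 3: laminates.}
Let $A=\sum_{i=0}^np_iA_i$ be a convex combination of points of $\B$, and let $N\ge1$. We claim that there is a $5$-Lipschitz map $f$ on $[0,1]^d$, equal to $Ay$ on the boundary, with the following property. For each $i$, $\nabla f=A_i$ on a union of dyadic cubes of side $2^{-N}$ whose measure is at least $p_i-C2^{-cN}$, and these unions are disjoint.

For two points we use the usual laminate. Let $A=pA'+(1-p)A''$. Since $\min(d,m)=1$, we have $A'-A''=a\otimes\xi$ with $|\xi|=1$ and $|a|\le2$. Let $h$ be $1$-periodic, with $h(0)=0$, $h'=1-p$ on $(0,p)$ and $h'=-p$ on $(p,1)$. Set
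\[
f(y)=Ay+\chi(y)\,\eta\,h(\xi\cdot y/\eta)\,a,\qquad\chi(y)=\min\{1,\eta^{-1}\dist(y,\partial[0,1]^d)\}.
\]
Cubes of side $\eta^2$ that meet the boundary layer or an interface have total measure $O(\eta)$. On the other cubes $\nabla f$ equals $A'$ or $A''$, on sets of measure $p+O(\eta)$ and $1-p+O(\eta)$. For the general claim, split off one point at a time and repeat the construction inside the good cubes. Each of the $n$ rounds uses $\lfloor N/n\rfloor$ generations.

\smallskip\noindent\textbf{Step 4: comparison with graphs.}
Let $Q$ be a dyadic cube of side $2^{t_{k+1}}$. Let $s_k(A)$ be the supremum of $\fint_Q\sum_{j\le t_{k+1}}\omega_j(M_j)^2$ over $5$-Lipschitz maps equal to $Ay$ on $\partial Q$. By Theorem \ref{t:U}, both $s_k$ and $g_k$ are at most $[K]_5^2<\infty$.

Apply Step 3 on $Q$ with $N=|I_{k+1}|$. Divide each cube of side $2^{t_k}$ on which $\nabla f=A_i$ into cubes of side $2^{t_{k-1}}$. On each of these, insert a nearly optimal map for $s_{k-2}(A_i)$, with the same boundary values. This leaves $M_j=A_i$ there for all $j\in I_k$. Hence
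\[
s_k(A)\ge\sum_ip_i\,(g_k+s_{k-2})(A_i)-C2^{-c|I_{k+1}|}.
\]
By Carath\'eodory's theorem, combinations of $n+1$ points suffice to compute concave majorants on $\B$. Induction gives $v_k\le s_k+C\sum_l2^{-c|I_l|}$, which is bounded by \eqref{e:long}. \qed

\section{Construction of the kernels in Theorem \ref{t:example}}

\noindent\textbf{Bumps.}
Let $\psi\ne0$ be a real radial Schwartz function whose Fourier transform is supported in the open unit ball. For a unit vector $\zeta$ and a large $N$, put
\[
h(x)=N^{-2}|x|^{d+\alpha}\psi(x)\cos(N\zeta\cdot x).
\]
Then $|x|^i|\nabla^ih|\le C_iN^i\min(|x|,|x|^{-1})^\alpha$ for all $i$, and
\[
\Phi^h_V(z)=N^{-2}|z|^\alpha\,\mathrm{Re}\big(e^{iN\zeta\cdot z}\Psi(z)\big),\qquad\Psi(z)=\int_V\psi(z+y)e^{iN\zeta\cdot y}dy .
\]
The functions $\Psi$ stay in a bounded set of Schwartz functions, and $\Psi=0$ if $N|\pi_V\zeta|\ge1$. If $V\perp\zeta$, then $\Psi$ is a fixed non-zero radial real-analytic function, and on $\mathcal A_0$
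\[
\partial_s^2\Phi_V^h=-|z|^\alpha(\zeta\cdot z)^2\cos(N\zeta\cdot z)\Psi(z)+O(1/N).
\]
Thus, for large $N$ and with constants independent of $N$,
\begin{equation}\label{e:bump}
\omega_j^h(V)\le C2^{-\alpha|j|}\mathbf 1_{\{|\pi_V\zeta|\le1/N\}},\qquad\omega_0^h(V)\ge c\ \text{ if }V\perp\zeta .
\end{equation}

\smallskip\noindent\textbf{Stages.}
Let $\zeta(t)$ be the unit vector in the direction of $-te_1+e_{d+1}+\sum_{i=2}^mt^ie_{d+i}$. It is orthogonal to the plane
\[
V(t)=\mathrm{span}(e_1+te_{d+1},e_2,\dots,e_d).
\]
By Vandermonde's determinant, any $m+1$ of the vectors $\zeta(t)$ with distinct $t$ are independent.

At stage $\ell\ge1$, put $q=2^\ell$ and $t_i=i/(2q)$ for $1\le i\le q$. No $V^\perp$ contains $m+1$ of the $\zeta(t_i)$. By compactness there is $\delta_\ell>0$ such that
\begin{equation}\label{e:overlap}
\#\{i:|\pi_V\zeta(t_i)|\le2\delta_\ell\}\le m\qquad\text{for all }V\in G .
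\end{equation}
Fix a large $N_\ell\ge1/\delta_\ell$. Then choose an integer $T\ge q\delta_\ell^{-2}$ so large that $\varepsilon=\ell^{-1}T^{-1/2}\le N_\ell^{-\ell}$. Stage $\ell$ consists of $T$ copies of each of the $q$ bumps with parameters $(\zeta(t_i),N_\ell)$, all with amplitude $\varepsilon$. We order them in one of two ways:
\begin{itemize}
\item \emph{monotone}: the $T$ copies with $i=1$, then those with $i=2$, and so on;
\item \emph{cyclic}: the list $i=1,\dots,q$, repeated $T$ times.
\end{itemize}
Concatenating the stages gives bumps $h_a$, $a\ge1$, with parameters $\varepsilon_a,\zeta_a,\delta_a$. Choose integers $j_1>j_2>\cdots$ and set
\[
K(x)=C_0+\sum_a\varepsilon_ah_a(2^{-j_a}x).
\]
Since $\sup_a\varepsilon_aN_a^i<\infty$ for each $i$, the kernel $K$ is $C^\infty$-standard when $C_0$ is large. We take the gaps $j_a-j_{a+1}$ to be at least $\ell$ in stage $\ell$, and so large that \eqref{e:bump} gives
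\begin{equation}\label{e:low}
\omega_{j_a}(V)\ge c\varepsilon_a/2\qquad\text{whenever }V\perp\zeta_a .
\end{equation}
By \eqref{e:bump} and Cauchy--Schwarz,
\begin{equation}\label{e:up}
\omega_j(V)^2\lesssim\sum_a\varepsilon_a^2\,2^{-\alpha|j-j_a|}\,\mathbf 1_{\{|\pi_V\zeta_a|\le\delta_a\}} .
\end{equation}
In either order, \eqref{e:overlap} and \eqref{e:up} bound the left side of \eqref{e:sandwich} by $C\sum_\ell\ell^{-2}$. By \eqref{e:low}, the right side is $\gtrsim\sum_\ell2^\ell\ell^{-2}=\infty$.

\smallskip\noindent\textbf{The monotone kernel fails (U).}
Fix a stage $\ell$. Let $J_i$ and $J_i'$ be the largest and smallest indices $j_a$ used by the $i$-th direction, so that $J_{i+1}\le J_i'-\ell$. Put $S_1=[0,2^{J_1})$. For $i<q$, form $S_{i+1}$ by deleting the first $q$-th part of each dyadic interval of length $2^{J_i'}$ in $S_i$. Each $S_i$ is a union of dyadic intervals of length $2^{J_i}$, and $|S_i|\ge|S_1|/4$.

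Define a $1$-Lipschitz function $g$ by $g'=t_{i+1}-\frac12$ on $S_i\setminus S_{i+1}$, $g'=t_q$ on $S_q$, and $g'=0$ elsewhere. We have
\[
(1-q^{-1})\,t_{i+1}+q^{-1}\big(t_{i+1}-\tfrac12\big)=t_i .
\]
By downward induction, $g'$ has mean $t_i$ on every dyadic interval in $S_i$ of length at least $2^{J_i'}$. Take $f(y)=(g(y_1),0,\dots,0)$, $O=I$ and $Q=[0,2^{J_1})^d$. Then $\gr M_j(y)=V(t_i)$ whenever $y_1\in S_i$ and $J_i'\le j\le J_i$. By \eqref{e:low},
\[
[K]_1^2\gtrsim qT\varepsilon^2=2^\ell\ell^{-2}.
\]
Since $\ell$ is arbitrary, $[K]_1=\infty$, and the USFE fails on some Lipschitz graph.

\smallskip\noindent\textbf{The cyclic kernel has (U).}
Fix $O$, $Q$ and a $1$-Lipschitz map $f$, and let $\E$ be the average over $Q$. For $2^j>\ell(Q)$, redefine $M_j$ as the mean of $\nabla f$ on $Q$. Put $V_j=O\gr M_j$ and $\beta_i=\E|M_i-M_{i-1}|^2$, using the Euclidean norm on matrices. Then $\sum_i\beta_i\le C$.

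Let $a^*$ be the first index of the cycle containing $a$. We have
\[
\mathbf 1_{\{|\pi_{V_j}\zeta_a|\le\delta_a\}}\le\mathbf 1_{\{|\pi_{V_{j_{a^*}}}\zeta_a|\le2\delta_a\}}+C\delta_a^{-2}|M_j-M_{j_{a^*}}|^2 .
\]
Insert this in \eqref{e:up} with $V=V_j$, sum in $j$, and average over $Q$. By \eqref{e:overlap}, the first terms contribute at most $Cm\varepsilon^2$ per cycle, hence $CT\varepsilon^2$ in stage $\ell$. For the second terms, orthogonality of increments gives
\[
\sum_j2^{-\alpha|j-j_a|}\,\E|M_j-M_{j_{a^*}}|^2\lesssim\sum_{j_a<i\le j_{a^*}}\beta_i+\sum_i2^{-\alpha|i-j_a|}\beta_i .
\]
Summed over the indices $a$ of stage $\ell$, the right side is at most $Cq$. The whole stage therefore contributes at most $C\varepsilon^2(T+q\delta_\ell^{-2})\lesssim\ell^{-2}$. Hence $[K]_1<\infty$, and (U) follows from Theorem \ref{t:U}. \qed

\end{document}
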